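\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Inv}{\mathrm{Inv}}

\title{The complexity of quantified constraints:\\ a short proof of the Revised Chen Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Alg$ be a finite idempotent algebra, and let its invariant relations be encoded in propositional logic. Carvalho, Madelaine, Martin and Zhuk proved the Revised Chen Conjecture: $\QCSP(\Inv(\Alg))$ is in NP when $\Alg$ has the polynomially generated powers property (PGP), and is co-NP-hard when it does not. We give a short proof whose only outside ingredient is the NP-completeness of 3SAT. In particular, we do not assume Zhuk's gap theorem for the growth of generating sets, on which the earlier proofs rest.

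The proof turns on generalised Hubie-pols, the operations that stay surjective when any one argument is fixed at a suitable value. One such operation removes switches from the play of the universal player, which gives both the PGP and membership in NP. An attempt to build one by substitution either succeeds or exposes two subsets of the domain that give both exponential growth and co-NP-hardness. As a supplement, we obtain the gap theorem and the NP-membership without idempotency.
\end{abstract}

\section{Introduction}

The \emph{quantified constraint satisfaction problem} $\QCSP(\mathcal{B})$ asks whether a given \emph{positive Horn} (pH) sentence, one built with $\forall$, $\exists$, $\wedge$ and $=$, is true in a constraint language $\mathcal{B}$ on a finite domain. Forbidding $\forall$ gives the constraint satisfaction problem $\CSP(\mathcal{B})$. In the algebraic approach to these problems one fixes an algebra $\Alg$ and studies the language $\Inv(\Alg)$ of all relations that its operations preserve.

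Chen \cite{ChenPGP} connected the QCSP with the number of tuples needed to generate $\Alg^m$. The algebra has the \emph{polynomially generated powers} property (PGP) if this number is bounded by a polynomial in $m$. It has the \emph{exponentially generated powers} property (EGP) if this number is $\Omega(b^m)$ for some $b>1$. Chen conjectured that, for finite languages with all constants, the QCSP is in NP when the polymorphisms have the PGP and is Pspace-complete otherwise \cite{Meditations}. Zhuk and Martin refuted the second half \cite{Monsters}. However, the following revised form is true. It is the main theorem of Carvalho, Madelaine, Martin and Zhuk \cite[Theorem 2]{CMMZ}.

\begin{theorem}[Revised Chen Conjecture]\label{thm:main}
For a finite idempotent algebra $\Alg$, the problem $\QCSP(\Inv(\Alg))$ belongs to \textup{NP} if $\Alg$ has the PGP, and is \textup{co-NP}-hard if it does not.
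\end{theorem}

Our contribution is a short, self-contained proof of this theorem. The proof also gives the accompanying classification modulo the CSP \cite[Corollary 4]{CMMZ}.

\begin{corollary}\label{cor:main}
For a finite idempotent algebra $\Alg$, the problem $\QCSP(\Inv(\Alg))$ is \textup{co-NP}-hard or is polynomial-time equivalent to $\CSP(\Inv(\Alg))$.
\end{corollary}

Rather than start from a bound on generating sets, we start from an alternative about term operations (Lemma~\ref{lem:alternative}). Each side of it determines the growth rate and the complexity together:
\begin{center}
\begin{tabular}{l|c|c}
 & growth & $\QCSP(\Inv(\Alg))$\\ \hline
some term operation is a generalised Hubie-pol & PGP & in NP\\
all term operations are $\alpha\beta$-projective & EGP & co-NP-hard
\end{tabular}
\end{center}
The rows are Theorems~\ref{thm:easy} and~\ref{thm:hard}. The proof is complete by the end of Section~\ref{sec:chen}, and Section~\ref{sec:general} is a supplement.

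\subsection{Infinite languages}

Since $\Inv(\Alg)$ is infinite, an instance has to describe the relations it uses. We keep the convention of \cite{CMMZ}: the algebra is fixed, and each relation in the input is an invariant relation given by a quantifier-free formula over equality and constants. As there, the results hold both for arbitrary such formulas and for those in disjunctive normal form (DNF). Our upper bound needs only that membership of a tuple in a relation can be tested in polynomial time, and our lower bound produces formulas in DNF.

\subsection{Related work}

The proof in \cite{CMMZ}, which draws on \cite{CMM,CMZ}, has several layers. The first is Zhuk's gap theorem \cite{ZhukGap}, by which a finite algebra is either switchable or has the EGP. For NP-membership, canonical sentences and projective adversaries convert switchability into a statement about games, a compactness argument passes to infinite languages, and Chen's reduction \cite{ChenPGP} is applied. For hardness, a second theorem of \cite{ZhukGap} supplies sets $\alpha,\beta$ and a family of invariant relations, from which further relations are pp-defined. Zhuk later shortened the passage from switchability to NP, by way of an exponentially long $\Pi_2$-sentence \cite{ZhukNote}. That gives the simplest earlier route we know. It still imports the gap theorem, and it does not concern hardness.

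Here Lemmas~\ref{lem:alternative} and~\ref{lem:switch} take the place of both theorems of \cite{ZhukGap} and of the passage from generating sets to games. The saving has two sources. We obtain $\alpha$ and $\beta$ directly from one position of one term operation, with no construction of relations. We also decompose tuples by a rule that reads them from left to right, so the same decomposition serves for generating sets and for strategies.

The notions we use are not new. Generalised Hubie-pols appear in the three-element analysis of \cite{CMZ,CMMZ}, where they are a tool for proving collapsibility. We have not seen it observed that they characterise the PGP. The notion of $\alpha\beta$-projectivity is due to Chen \cite{ChenCollapse} on three elements and to Zhuk \cite{ZhukGap} in general, and Zhuk proved that it characterises the EGP for idempotent algebras.

Several steps also have antecedents. Lemma~\ref{lem:alternative} resembles the alternative between cube terms and their blockers \cite{MMM}. Its set-valued maps are the surjective hyper-operations of \cite{MM}, and growth of such maps under composition is familiar from products of rooted digraphs (cf.\ \cite{CFN}). Lemma~\ref{lem:switch} is in the spirit of Chen's lemma on collapsibility \cite[Lemma 5.13]{ChenCollapse} and of the polynomial bound for pointed cube terms \cite{KKS}; the device of treating runs as coordinates and pairing them is from \cite{ZhukGap}. Our way of combining strategies is an instance of Chen's reactive composition, and the reduction to the CSP is his \cite{ChenPGP}. The hardness reduction is a variant of that in \cite{CMMZ}, which credits \cite{BodirskyChen}. Everything we need is proved below.

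\subsection{Notation}

Throughout, $\Alg$ has a finite non-empty domain $A$, with $n:=|A|$, and $[k]:=\{1,\ldots,k\}$. Operations have positive arity and act on tuples coordinatewise. The \emph{term operations} of $\Alg$ are the compositions of its operations and projections; they preserve every relation of $\Inv(\Alg)$. The algebra is \emph{idempotent} if $f(a,\ldots,a)=a$ for all its term operations $f$ and all $a\in A$. A set of tuples \emph{generates} whatever can be obtained from it by term operations.

The $p$th entry of a tuple $t$ is $t_p$. A \emph{switch} of $t$ is an index $p$ with $t_p\neq t_{p+1}$. The switches cut $t$ into maximal constant intervals, its \emph{runs}. Let $\Xi_{m,r}$ be the set of tuples in $A^m$ with at most $r$ switches. Such a tuple is specified by its first entry and the places and new values of its switches. Hence, for fixed $r$, the set $\Xi_{m,r}$ has size $O(m^r)$ and can be listed in time polynomial in $m$. We call $\Alg$ \emph{$r$-switchable} if $\Xi_{m,r}$ generates $A^m$ for every $m$. This implies the PGP.

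\section{The PGP: generalised Hubie-pols and switches}

For a $k$-ary operation $f$, a position $i\in[k]$ and $a\in A$, put
\[ f_i(a):=\{f(x) : x\in A^k,\ x_i=a\}. \]
Call position $i$ \emph{full} if $f_i(z)=A$ for some $z\in A$. We say that $f$ is a \emph{generalised Hubie-pol} if all its positions are full.

A \emph{cover} is a pair $(\alpha,\beta)$ of strict subsets of $A$ whose union is $A$. The operation $f$ is \emph{$\alpha\beta$-projective} if it has a position $j$ such that $f_j(a)\subseteq\alpha$ for all $a\in\alpha$, and $f_j(a)\subseteq\beta$ for all $a\in\beta$.

\subsection{Building a generalised Hubie-pol}

\begin{lemma}\label{lem:alternative}
Let $\Alg$ be idempotent. Then some term operation of $\Alg$ is a generalised Hubie-pol, or there is a cover $(\alpha,\beta)$ such that all term operations of $\Alg$ are $\alpha\beta$-projective.
\end{lemma}

\begin{proof}
Suppose there is no such cover. Define the \emph{weight} of position $i$ of $f$ to be $\sum_{a\in A}|f_i(a)|$. We show by induction on $d$ that some term operation has every position full or of weight at least $d$. This suffices, since a position of weight $n^2$ is full. For $d=0$ take the identity.

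Let the $k$-ary $f$ serve for $d$. By idempotency, $a\in f_i(a)$ for all $i$ and $a$. We choose a term operation $g^i$ for each $i\in[k]$. If position $i$ is full, let $g^i$ be the identity. If not, choose $c\in A$ with $f_i(c)$ maximal under inclusion, and put
\[ \alpha:=\{a : f_i(a)\subseteq f_i(c)\}, \qquad \beta:=\{a : f_i(a)\not\supseteq f_i(c)\}. \]
This is a cover: $\alpha\cup\beta=A$ by maximality, $\alpha\subseteq f_i(c)\neq A$, and $c\notin\beta$. Let $g^i$ be a term operation that is not $\alpha\beta$-projective. Then for each position $j$ of $g^i$ there are $a\in A$ and $b\in g^i_j(a)$ such that one of $\alpha,\beta$ contains $a$ but not $b$. By the definitions of $\alpha$ and $\beta$, this forces
\begin{equation}\label{eq:new}
f_i(b)\not\subseteq f_i(a).
\end{equation}

Now let $h:=f(g^1(\overline{x}^1),\ldots,g^k(\overline{x}^k))$, where the lists of variables $\overline{x}^1,\ldots,\overline{x}^k$ are disjoint. Write $(i,j)$ for the position of $h$ that is position $j$ of $g^i$. Each of $g^1,\ldots,g^k$ is idempotent, hence surjective, so for all $a\in A$,
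\begin{equation}\label{eq:grow}
h_{(i,j)}(a)=\bigcup_{b\in g^i_j(a)} f_i(b)\ \supseteq\ f_i(a).
\end{equation}
If $i$ is full in $f$, then $(i,j)$ is full in $h$. Otherwise, by \eqref{eq:new}, the inclusion in \eqref{eq:grow} is strict for some $a$, so $(i,j)$ has weight at least $d+1$. Thus $h$ serves for $d+1$.
\end{proof}

\subsection{Removing a switch}

Call a map $E$ from a subset of $A^m$ to $A^m$ \emph{causal} if, for every $p$, the first $p$ entries of $E(t)$ depend only on the first $p$ entries of $t$.

\begin{lemma}\label{lem:switch}
Let $f$ be a $k$-ary generalised Hubie-pol and let $m\geq1$. There are causal maps $E_1,\ldots,E_k\colon A^m\to A^m$ such that
\begin{enumerate}
\item[(i)] $f(E_1(t),\ldots,E_k(t))=t$ for all $t\in A^m$, and
\item[(ii)] each $E_j$ maps $\Xi_{m,r+1}$ into $\Xi_{m,r}$, for all $r\geq 2k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z_1,\ldots,z_k$ with $f_i(z_i)=A$. For each $i\in[k]$ and $a\in A$, fix a tuple $u(i,a)\in A^k$ whose $i$th entry is $z_i$ and which $f$ maps to $a$. If coordinate $p$ lies in the $s$th run of $t$, define
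\[ \bigl(E_1(t)_p,\ldots,E_k(t)_p\bigr):=u(i,t_p), \qquad\text{where } i=\min(\lceil s/2\rceil,k). \]
In a picture, with $*$ standing for entries that we do not control:
\[
\begin{array}{c|cccc}
\text{runs of } t & 1,2 & 3,4 & \cdots & 2k-1,2k,\ldots\\ \hline
E_1(t) & z_1 & * & \cdots & *\\
E_2(t) & * & z_2 & \cdots & *\\
\vdots & \vdots & \vdots & \ddots & \vdots\\
E_k(t) & * & * & \cdots & z_k
\end{array}
\]
The maps are causal because $t_1,\ldots,t_p$ determine $s$, and (i) holds by the choice of $u(i,a)$.

The tuple $E_j(t)$ is constant on each run of $t$, so every switch of $E_j(t)$ is a switch of $t$. This gives (ii) unless $t$ has exactly $r+1$ switches. In that case $t$ has $r+2\geq 2k$ runs, and $E_j(t)$ equals $z_j$ throughout runs $2j-1$ and $2j$. The switch between these two runs has therefore disappeared.
\end{proof}

\section{The Chen Conjecture for infinite languages}\label{sec:chen}

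\subsection{NP-membership}

After adding dummy variables, an instance of $\QCSP(\Inv(\Alg))$ has the form
\[ \phi=\forall x_1\exists y_1\ldots\forall x_m\exists y_m\ \psi(x_1,\ldots,x_m,y_1,\ldots,y_m), \]
where $\psi$ is a conjunction of atoms. The relation defined by $\psi$ is invariant under $\Alg$. A \emph{winning strategy} against an \emph{adversary} $\mathscr{B}\subseteq A^m$ is a causal map $\sigma\colon\mathscr{B}\to A^m$ such that $\psi(t,\sigma(t))$ holds for all $t\in\mathscr{B}$. A winning strategy against $A^m$ is just a system of Skolem functions, so one exists exactly when $\phi$ is true.

\begin{theorem}\label{thm:easy}
Suppose that $\Alg$ has a $k$-ary term operation $f$ that is a generalised Hubie-pol. Then $\Alg$ is $(2k-2)$-switchable, and so has the PGP. Moreover, $\QCSP(\Inv(\Alg))$ reduces in polynomial time to the CSP of $\Inv(\Alg)$ with constants, and so is in \textup{NP}.
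\end{theorem}

\begin{proof}
Put $q:=2k-2$ and take the maps of Lemma~\ref{lem:switch}. By that lemma, $\Xi_{m,r}$ generates every tuple of $\Xi_{m,r+1}$ whenever $r\geq q$. Since $\Xi_{m,r}=A^m$ for $r\geq m-1$, it follows that $\Xi_{m,q}$ generates $A^m$.

The same step applies to strategies. Given a winning strategy $\sigma$ against $\Xi_{m,r}$, where $r\geq q$, define
\[ \sigma'(t):=f\bigl(\sigma(E_1(t)),\ldots,\sigma(E_k(t))\bigr) \qquad\text{for } t\in\Xi_{m,r+1}. \]
This is well defined by (ii), and it is causal because $\sigma$ and the $E_j$ are. By (i), the tuple $(t,\sigma'(t))$ is the image under $f$ of the $k$ tuples $(E_j(t),\sigma(E_j(t)))$. These all satisfy $\psi$, so $(t,\sigma'(t))$ does too. Thus $\sigma'$ wins against $\Xi_{m,r+1}$. By induction on $r$ (and by restriction, for the converse), $\phi$ is true iff there is a winning strategy against $\Xi_{m,q}$.

It remains to write this condition as a CSP instance. For every non-empty prefix $w$ of a tuple in $\Xi_{m,q}$, take variables $x_w$ and $y_w$, and constrain $x_w$ to equal the last entry of $w$. For every $t\in\Xi_{m,q}$, add a copy of $\psi$ in which each $x_p$ and $y_p$ is replaced by $x_{t_1\ldots t_p}$ and $y_{t_1\ldots t_p}$, respectively. The solutions correspond exactly to the winning strategies against $\Xi_{m,q}$. As $q$ is fixed, the instance can be built in polynomial time, and a guessed solution can be checked in polynomial time.
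\end{proof}

\subsection{co-NP-hardness}

\begin{theorem}\label{thm:hard}
Suppose that all term operations of $\Alg$ are $\alpha\beta$-projective for some fixed cover $(\alpha,\beta)$. Then every generating set of $\Alg^m$ has at least $2^m$ elements, and $\QCSP(\Inv(\Alg))$ is \textup{co-NP}-hard.
\end{theorem}

\begin{proof}
Any formula built with $\wedge$ and $\vee$ from atoms $x_p\in\alpha$ and $x_p\in\beta$ defines an invariant relation. Indeed, if $f$ is $\alpha\beta$-projective at position $j$, then every atom true of a tuple $t^j$ is true of $f(t^1,\ldots,t^k)$.

In particular, each of the $2^m$ formulas $x_1\in S_1\vee\cdots\vee x_m\in S_m$, with $S_1,\ldots,S_m\in\{\alpha,\beta\}$, defines an invariant relation other than $A^m$. A generating set must therefore contain a tuple that violates it. No tuple violates two of these formulas, because $\alpha\cup\beta=A$. This gives the first claim.

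For the second, we reduce from the validity problem for 3-DNF formulas, which is the complement of 3SAT \cite{Papa}. Given such a formula $\theta(X_1,\ldots,X_m)$, form $\theta^*(x_1,\ldots,x_m)$ by replacing each literal $X_p$ with $x_p\in\alpha$ and each literal $\neg X_p$ with $x_p\in\beta$. Then $\theta^*$ defines a relation $R\in\Inv(\Alg)$. Each disjunct of $\theta^*$ expands into at most $n^3$ conjunctions of equalities $x_p=a$, so a DNF encoding of $R$ can be computed in polynomial time. We claim that $\theta$ is valid iff $\forall x_1\ldots\forall x_m\ R(x_1,\ldots,x_m)$ is true.

Let $\theta$ be valid and $t\in A^m$. Make $X_p$ true iff $t_p\in\alpha$. As $\alpha\cup\beta=A$, every true literal is replaced by an atom true of $t$, so $t\in R$. Conversely, suppose some assignment falsifies $\theta$. The sets $\alpha\setminus\beta$ and $\beta\setminus\alpha$ are non-empty; choose $t_p$ from the first if $X_p$ is true and from the second otherwise. Every atom then has the truth value of the literal it replaced, so $t\notin R$.
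\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
By Lemma~\ref{lem:alternative}, one of Theorems~\ref{thm:easy} and~\ref{thm:hard} applies to $\Alg$. If $\Alg$ has the PGP, it cannot be the second, so $\QCSP(\Inv(\Alg))$ is in NP. If $\Alg$ does not have the PGP, it cannot be the first, so $\QCSP(\Inv(\Alg))$ is co-NP-hard.

By idempotency, $\Inv(\Alg)$ contains every singleton $\{a\}$. In the PGP case the reduction of Theorem~\ref{thm:easy} is therefore to $\CSP(\Inv(\Alg))$, which is itself a special case of $\QCSP(\Inv(\Alg))$.
\end{proof}

\section{The non-idempotent case}\label{sec:general}

The gap theorem of \cite{ZhukGap} and the NP-membership of \cite{ZhukNote} hold for all finite algebras. Theorem~\ref{thm:easy} did not use idempotency, so to recover them we need only another source of generalised Hubie-pols. A random tuple provides one.

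\begin{lemma}\label{lem:random}
If, for some $m\geq1$, the algebra $\Alg^m$ is generated by $k<e^{m/n^2}/n$ tuples, then some $k$-ary term operation of $\Alg$ is a generalised Hubie-pol.
\end{lemma}

\begin{proof}
Let $v^1,\ldots,v^k$ be the generators. Each $v^i$ takes some value $z_i$ on a set $P_i$ of at least $m/n$ coordinates. A uniformly random $t\in A^m$ omits a given element on $P_i$ with probability $(1-1/n)^{|P_i|}\leq e^{-m/n^2}$. Since $kn\,e^{-m/n^2}<1$, some $t$ takes every value on every $P_i$. Write $t=f(v^1,\ldots,v^k)$ for a term operation $f$. Then $f_i(z_i)\supseteq\{t_p:p\in P_i\}=A$ for each $i$.
\end{proof}

\begin{corollary}\label{cor:general}
For any finite algebra $\Alg$ the following are equivalent, and they imply that $\QCSP(\Inv(\Alg))$ is in \textup{NP}.
\begin{enumerate}
\item[(i)] Some term operation of $\Alg$ is a generalised Hubie-pol.
\item[(ii)] $\Alg$ is $r$-switchable for some $r$.
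\item[(iii)] $\Alg$ has the PGP.
\item[(iv)] $\Alg$ does not have the EGP.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:easy} shows that (i) implies (ii) and NP-membership, and (ii)\,$\Rightarrow$\,(iii)\,$\Rightarrow$\,(iv) is clear. If (i) fails, then Lemma~\ref{lem:random} shows that $\Alg^m$ needs at least $e^{m/n^2}/n$ generators for every $m$, so (iv) fails.
\end{proof}

\section{Conclusion}

The boundary in the Revised Chen Conjecture is marked by a single operation. A generalised Hubie-pol accounts for switchability much as an ordinary Hubie-pol, in which $z_1=\cdots=z_k$, accounts for collapsibility from a singleton source in \cite{CMMZ}. We have not revisited the finer results of that paper on collapsibility, which the main theorem does not need.

We have also made no attempt to keep the number of switches small. The arity $k$ produced by Lemma~\ref{lem:alternative} may be large, and it governs the exponent in the running time of the reduction.

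\begin{question}
Among the idempotent algebras on $n$ elements with the PGP, how large can the least arity of a generalised Hubie-pol be?
\end{question}

\end{document}
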